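# Writing representations over minimal fields by divided differences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glasby and Howlett showed how to rewrite an absolutely irreducible representation over its minimal field, using a matrix version of Hilbert's Theorem 90 and a random search. We give a shorter proof that uses neither. Newton's divided-difference recursion produces one fixed vector of a semilinear map, and the orbit of that vector contains the required basis. The same argument gives existence and the running time, and it does not use linear independence of automorphisms.

## 1. Statement and previous work

Let $E/F$ be a cyclic Galois extension of degree $t$, with group generated by $\alpha$. We apply $\alpha$ entrywise to vectors and matrices. Write $E=F(\theta)$ and $\theta_i=\theta^{\alpha^i}$, so that $\theta_0,\dots,\theta_{t-1}$ are distinct and $\theta_t=\theta_0$. The norm is $N(\lambda)=\lambda\lambda^\alpha\cdots\lambda^{\alpha^{t-1}}$.

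A representation $\rho\colon G\to \mathrm{GL}(d,E)$ *can be written over* $F$ if some $A\in\mathrm{GL}(d,E)$ satisfies $A^{-1}\rho(G)A\subseteq\mathrm{GL}(d,F)$. As in [GH], each field operation, including applying an automorphism, has unit cost.

**Theorem.** *Suppose that $N\colon E\to F$ is surjective, and let $\rho\colon G\to\mathrm{GL}(d,E)$ be an absolutely irreducible representation of any group.*

1. *The representation $\rho$ can be written over $F$ if and only if some $C\in\mathrm{GL}(d,E)$ satisfies*
$$C^{-1}\rho(g)C=\rho(g)^\alpha\qquad(g\in G).\tag{1}$$
2. *Given $C$, $\theta$ and the images of $n$ generators of $G$, one can compute $A$ and the rewritten generators with one solution of a norm equation and $O(td^2+nd^3)$ further operations. These further operations are deterministic.*

Part 1, together with an algorithm of expected cost $O(td^3)$ for bounded $|F|$, is the main result of Glasby and Howlett [GH, §1]. They treat $n$ as constant. Section 3 recovers their statement about minimal finite fields, with $O(td^3)$ improved to $O(d^3+td^2)$. Their separate application to soluble groups is not discussed here.

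### Known proofs

The proof in [GH] rescales $C$ so that $CC^\alpha\cdots C^{\alpha^{t-1}}=I$, and then has two stages.

- **Existence.** One proves the matrix Hilbert 90, which goes back to Speiser [Sp]: $C=A(A^\alpha)^{-1}$ for some invertible $A$. In [GH] this takes Dedekind's lemma on independence of automorphisms, both scalar forms of Hilbert 90, and an induction on block matrices. The shortest proofs I know ([Se, Ch. X, Prop. 3], [Co], [Ra]) average over the Galois group and use Dedekind's lemma to show that the averages span $E^d$.
- **Running time.** One averages a random matrix, determines the distribution of the result, and bounds from below the proportion of invertible matrices over $F$.

Brückner independently gave a version using random vectors, as reported by Glasby [Gl], who extends the method to division rings. The direct deterministic method solves a $td\times td$ linear system over $F$ [CM, §3].

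For finite fields, Glasby, Leedham-Green and O'Brien [GLO] gave a different Las Vegas algorithm. It takes the orbit of an eigenvector of a random algebra element, and its analysis needs an estimate for the proportion of suitable elements. Its cost $O(nd^3+d^2\log|F|)$ does not involve $t$, so I claim no speed record among randomized algorithms.

### What is new

The contribution is to replace both stages above by the recursion (2) below and an appeal to irreducibility. Compared with the shortest known route, this removes Dedekind's lemma, the matrix Hilbert 90, and the random-matrix analysis. In exchange we use a field generator $\theta$, which is part of the usual presentation of $E$.

The rescaling of $C$ is as in [GH], and is proved again here. Extracting a basis from an orbit is Parker's "spinning" [Pa], also used in [GLO]. Formula (3) is the classical formula for a divided difference. For the Frobenius map on scalars, recursion (2) occurs in Carlitz's function field arithmetic [Go, Ch. 3]. To my knowledge, its use to produce fixed vectors for descent is new.

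## 2. The proof

Put $V=E^d$. An additive map $T\colon V\to V$ is *semilinear* if $T(\lambda v)=\lambda^\alpha Tv$ for all $\lambda\in E$ and $v\in V$. Call $v$ *fixed* if $Tv=v$.

**Lemma.** *Let $T$ be semilinear with $T^t=1$. For any nonzero $u_0\in V$, define*
$$u_k=\frac{Tu_{k-1}-u_{k-1}}{\theta_k-\theta_0}\qquad(1\le k\le t-1).\tag{2}$$
*Then $u_{t-1}$ is fixed, and the first fixed vector among $u_0,\dots,u_{t-1}$ is nonzero.*

*Proof.* We claim that
$$u_k=\sum_{i=0}^k c_{k,i}\,T^iu_0,\qquad\text{where } c_{k,i}=\prod_{0\le j\le k,\ j\ne i}(\theta_i-\theta_j)^{-1}.\tag{3}$$
This is clear for $k=0$. If it holds for $k-1$, then, because $\theta_j^\alpha=\theta_{j+1}$,
$$Tu_{k-1}=\sum_{i=0}^k(\theta_i-\theta_0)\,c_{k,i}\,T^iu_0,\qquad u_{k-1}=\sum_{i=0}^k(\theta_i-\theta_k)\,c_{k,i}\,T^iu_0.$$
Subtracting gives (3).

For $k=t-1$, the map $T$ permutes the summands of (3) cyclically, so $u_{t-1}$ is fixed. Finally, $u_0\neq0$, and by (2) a later term is zero only if its predecessor is fixed. ∎

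*Proof of the Theorem.* If $A^{-1}\rho(g)A$ is unchanged by $\alpha$ for every $g$, then $C=A(A^\alpha)^{-1}$ satisfies (1).

Conversely, (1) says that the semilinear bijection $Tv=Cv^\alpha$ commutes with $\rho(G)$. The map $T^t$ is linear, so by absolute irreducibility it is a nonzero scalar $\mu$. This scalar commutes with $T$, so $\mu\in F$. Choose $\nu$ with $N(\nu)=\mu$ and replace $T$ by $\nu^{-1}T$. Now $T^t=1$, and $T$ still commutes with $\rho(G)$.

The Lemma gives a fixed vector $v\ne0$. Its orbit $\rho(G)v$ consists of fixed vectors, and spans $V$ by irreducibility. Choose a basis from the orbit, and let $A$ have these vectors as its columns. If $Ax$ is fixed, then $Ax=T(Ax)=Ax^\alpha$, so $x\in F^d$. Every column of $\rho(g)A$ is fixed, so $A^{-1}\rho(g)A$ has entries in $F$. This proves part 1.

For part 2, count the steps just taken. Finding $\mu$ takes $t$ applications of $T$ to a vector, and finding $v$ takes at most $t$ more. Each costs $O(d^2)$.

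To choose the basis, start with the list $(v)$. For each listed vector $b$ in turn and each generator $g$, append $\rho(g)b$ if it lies outside the span of the list. The final span is invariant, so it is $V$. There are $nd$ candidates, and each costs $O(d^2)$ if a separate echelon basis of the span is kept. Conjugating the generators by $A$ costs another $O(nd^3)$. ∎

**Example.** Take $F=\mathbb F_2$ and $E=\mathbb F_4$, with $\theta^2=\theta+1$. The matrices
$$r=\begin{pmatrix}\theta&0\\0&\theta^2\end{pmatrix},\qquad s=\begin{pmatrix}0&1\\1&0\end{pmatrix}$$
generate $S_3$, and $C=s$ satisfies (1) with $\mu=1$. From $u_0=(1,0)^{\mathsf T}$ we get the fixed vector $u_1=(1,1)^{\mathsf T}$. In the basis $u_1,ru_1$, the generators become $\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

## 3. The minimal finite field

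An *equivalence test* decides whether two absolutely irreducible representations over $E$ are equivalent and, if so, returns an intertwining matrix. This amounts to solving $nd^2$ linear equations in $d^2$ unknowns. Glasby and Howlett use the faster test of Holt and Rees [HR], which they charge at expected cost $O(d^3)$ for fixed $n$. We use the same subroutine, and only to find $C$.

**Corollary.** *Let $E$ be finite of characteristic $p$, and let $\rho\colon G\to\mathrm{GL}(d,E)$ be absolutely irreducible. There is a unique smallest subfield $F$ over which $\rho$ can be written.*

*Put $q=|F|$ and $t=[E:F]$. From the images of $n$ generators, one can find $F$ and write $\rho$ over it using $\log_p q$ equivalence tests and an expected $O(qt+td^2+nd^3)$ further operations. In particular, with the conventions of [GH] and $q$ bounded, the expected total cost is $O(d^3+td^2)$.*

*Proof.* Let $|E|=p^e$. The norm to a subfield of order $r$ is $x\mapsto x^{(p^e-1)/(r-1)}$. It is surjective because $E^\times$ is cyclic, so the Theorem applies to every subfield.

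Let $\varphi$ be the map $x\mapsto x^p$. The integers $j$ with $\rho^{\varphi^j}\cong\rho$ form a subgroup $k\mathbb Z$ containing $e$, where $k\geq1$. For $j\mid e$, the Theorem says that $\rho$ can be written over $\mathbb F_{p^j}$ exactly when $k\mid j$. Hence $F=\mathbb F_{p^k}$. Testing $j=1,2,\dots$ finds both $k$ and $C$ after $k$ tests.

A uniformly random $\nu\in E^\times$ has norm $\mu$ with probability $1/(q-1)$, and computing a norm costs $O(t)$. So the norm equation has expected cost $O(qt)$.

Any generator of $E$ over $\mathbb F_p$ serves as $\theta$. If none is supplied, draw random elements until one satisfies $\theta_i\ne\theta_0$ for $0<i<t$. Each trial costs $O(t)$, and at most $\sum_{1\le j\le t/2}q^j\le q^t/2$ elements fail. Now apply part 2 of the Theorem. ∎

As in [GH], $F$ is also the field generated by the character values. Indeed, two absolutely irreducible representations are equivalent if and only if their characters agree [La, §7]. Thus $\varphi^j$ fixes all character values exactly when $k\mid j$.

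## 4. Complement: the matrix Hilbert 90

The proof above bypasses the matrix Hilbert 90, which is Proposition 1.3 of [GH]. That result is of independent interest, and interpolation gives it a short proof as well. This section assumes no representation and no surjectivity of the norm.

**Proposition.** *If $C\in\mathrm{GL}(d,E)$ satisfies $CC^\alpha\cdots C^{\alpha^{t-1}}=I$, then $C=A(A^\alpha)^{-1}$ for some $A\in\mathrm{GL}(d,E)$.*

*Proof.* Put $Tv=Cv^\alpha$, so that $T^t=1$. Given $u\in V$, coordinatewise interpolation gives unique $w_0,\dots,w_{t-1}\in V$ such that
$$T^iu=w_0+\theta_iw_1+\dots+\theta_i^{t-1}w_{t-1}\qquad(i\in\mathbb Z/t\mathbb Z).$$
Applying $T$ shows that $Tw_0,\dots,Tw_{t-1}$ solve the same system, so every $w_j$ is fixed. The equation for $i=0$ then puts $u$ in the span of the fixed vectors. Hence $V$ has a basis of fixed vectors, and the matrix $A$ with these columns satisfies $CA^\alpha=A$. ∎

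This also explains the Lemma. The $u_k$ are the Newton coefficients of the interpolating polynomial $\sum_j X^jw_j$, so recursion (2) stops at its leading coefficient.

The randomized $O(td^3)$ algorithm of [GH] for this equation can be replaced by a deterministic one of the same cost, given $\theta$. Put $c=\theta^{t-1}c_{t-1,0}$. Comparing leading coefficients in the Lagrange interpolation formula for $X^{t-1}$ gives $\sum_{i=0}^{t-1}c^{\alpha^i}=1$.

Let $U$ be the span of the fixed vectors found so far, so that $TU=U$. If $U\neq V$, start (2) at a standard basis vector outside $U$, and stop at the first term $z$ with $Tz-z\in U$. Such a term exists by the Lemma. It lies outside $U$, since by (2) a later term lies in $U$ only if its predecessor met the stopping condition. The classical average
$$w=\sum_{i=0}^{t-1}T^i(cz)$$
is fixed and is congruent to $z$ modulo $U$, so it enlarges $U$. There are $d$ rounds, each costing $O(td^2)$.
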